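\documentclass[oneside]{amsart}
\usepackage[letterpaper, total={6.5in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,esint,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Reg}{\mathscr{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Two-point problems with bounded vorticity]{Two-point boundary value problems for ideal fluids with bounded vorticity}
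\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether an ideal fluid flow on the flat 2-torus is as smooth as its endpoints when its vorticity is only assumed to be bounded. We prove that it is if the endpoint is close to the identity in $H^s$ for some $s>2$. In fact, whatever the size of its vorticity, the flow is then the short geodesic up to a Galilean translation. For an arbitrary endpoint we characterise the points near which the flow inherits its Sobolev, smooth or analytic regularity. They form an open set of full measure if the vorticity is continuous, and they fill the torus if the velocity is also Lipschitz.
\end{abstract}

\maketitle

\section{Introduction}
The velocity and pressure of an ideal fluid on the flat torus $\T^2=\R^2/\Z^2$ satisfy the Euler equations
\begin{equation}\label{Euler}
\begin{cases}
\partial_t u+\nabla_u u=-\nabla p\\
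\operatorname{div}u=0.
\end{cases}
\end{equation}
Classical solutions of the Cauchy problem exist for all time. Yudovich \cite{yud} showed that existence and uniqueness persist when the vorticity $\omega=\partial_1u^2-\partial_2u^1$ is merely bounded, cf.\ \cite{mb}. We call the particle flow $\gamma_t$, $0\le t\le1$, of such a solution a \emph{Yudovich flow}. It starts at the identity $\gamma_0=e$, and we write $\eta=\gamma_1$ for its endpoint.

Arnold \cite{a} identified fluid flows with geodesics of the $L^2$ metric on the group of area-preserving diffeomorphisms. Ebin and Marsden \cite{em} showed that on the Sobolev completion $\D^s_\mu$, $s>2$, this metric has a smooth exponential map, and that a geodesic is as smooth as its initial data. The counterpart for the two-point problem is due to Heslin \cite[Theorem 1.1]{h}: if $s>6$ and a geodesic in $\D^s_\mu(\T^2)$ joins $e$ to a point of $\D^{s+1}_\mu$, then its initial velocity is of class $H^{s+1}$. That theorem improves regularity which is already present. Our question is whether the endpoint can also produce it: \textit{if a Yudovich flow has a smooth endpoint, must it be smooth?}

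Here the velocity need not be Lipschitz, and the intermediate maps $\gamma_t$ are a priori only H\"older continuous, cf.\ \cite{bc}. There is thus no exponential map to linearise. Some hypothesis on the flow is necessary, since for any bounded integer-valued function $f$ the shear $u=(f(x_2),0)$ is a weak solution of \eqref{Euler} with endpoint $e$.

Earlier results on regularity from the endpoints concern geodesics in a group of diffeomorphisms. Constantin and Kolev \cite{ck} and Kappeler, Loubet and Topalov \cite{klt} treated higher order metrics on the circle and the torus, and Bruveris \cite{bru} treated non-conjugate endpoints. For planar fluids, the ellipticity behind \cite{h} also appears in the Fredholm theorem of Ebin, Misio{\l}ek and Preston \cite{emp} and in the paradifferential analysis of Shnirelman \cite{shn} and Said \cite{said}. More recently Drivas, Heslin and Misio{\l}ek \cite{dhm}, building on Brenier \cite{bre}, proved that the short geodesic to a point near $e$ is the unique length-minimiser in $\D^s_\mu$.

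Our first theorem answers the question for endpoints near the identity. It assumes neither minimality nor any bound on the size of the vorticity.

\begin{theorem}\label{near identity}
Let $s>2$. There is a normal neighbourhood $\mathscr U$ of $e$ in $\D^s_\mu(\T^2)$ with the following property. If $\gamma$ is a Yudovich flow with endpoint $\eta\in\mathscr U$, then
\[
\gamma_t=\exp_e\big(t\exp_e^{-1}\eta\big)+tk\qquad\text{for some }k\in\Z^2 .
\]
If moreover $\eta$ is of class $H^\sigma$ with $\sigma\geq s$, or smooth, or real-analytic, then so are $u_0$ and every $\gamma_t$.
\end{theorem}

For arbitrary endpoints we locate the possible singularities. Let $\Reg$ be the open set of points near which $\omega_0$ is H\"older continuous. Say that $\omega_0$ has \emph{vanishing oscillation at $x$} if $\norm{\omega_0}_{\BMO(B_r(x))}\to0$ as $r\to0$. This holds at every point of continuity. Let $S(Du)$ be the symmetric part of $Du$, and measure the deformation along the trajectory of $x$ by
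\begin{equation}\label{Lambda}
\Lambda(x)=\liminf_{r\to0}\int_0^1\Big\lvert\fint_{B_r(\gamma_t(x))}Du(t,y)\,dy\Big\rvert\,dt .
\end{equation}

\begin{theorem}\label{arbitrary}
Let $\gamma$ be a Yudovich flow on $\T^2$ whose endpoint $\eta$ is of class $C^{1,\beta}$ for some $\beta\in(0,1)$.
\begin{enumerate}[\upshape(a)]
\item A point $x$ belongs to $\Reg$ if and only if $\omega_0$ has vanishing oscillation at $x$ and $\Lambda(x)<\infty$.
\item There is an absolute constant $\varepsilon_0>0$ such that $\Reg$ contains almost every point $x$ for which $\int_0^1\abs{S(Du)(t,\gamma_t(x))}\,dt\le\varepsilon_0/2$.
\item If near a point of $\Reg$ the map $\eta$ is of class $H^s$ with $s>2$, or smooth, or real-analytic, then so are $u_0$ and every $\gamma_t$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{consequences}
Let the endpoint of a Yudovich flow be of class $H^s$ with $s>2$, or smooth, or real-analytic. Then $u_0$ and every $\gamma_t$ are locally of the same class on $\Reg$, and the closed set $\T^2\setminus\Reg$
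\begin{enumerate}[\upshape(1)]
\item has area at most $C\exp(-c/\norm{\omega_0}_{L^\infty})$, with absolute constants $c,C>0$;
\item has area zero if $\omega_0$ has vanishing oscillation almost everywhere, for instance if $\omega_0$ is continuous or belongs to $H^1$;
\item is empty if $\omega_0$ has vanishing oscillation everywhere and $Du\in L^1(0,1;L^\infty)$.
\end{enumerate}
\end{corollary}

Part (3) applies to every $C^1$ solution of \eqref{Euler}. In particular it contains Heslin's theorem, for all real $s>2$ and any gain of regularity. We fall short of the full question: we do not know whether $\Reg=\T^2$ for every Yudovich flow with a smooth endpoint far from $e$.

The proofs rest on a comparison between rotation and strain. For a divergence-free field the two have the same $L^2$ norm, because the Jacobian determinant integrates to zero. Along a single trajectory, however, the rotation rate is constant and the total rotation is fixed by the endpoint. This forces the strain to dominate strictly. The total rotation is the quantity behind Ruelle's invariant \cite{ruelle}, and the use of a Jacobian with a sign is familiar from \v Sver\'ak's work on differential inclusions \cite{sverak}. To localise the comparison we follow the partial regularity scheme of Evans \cite{evans}.

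Section \ref{background} collects facts about Yudovich flows, and Section \ref{trajectory} contains two inequalities along a trajectory. The main results are proved in Section \ref{main}, except for the analytic case, which is treated in Section \ref{analytic}.

\section{Flows with Bounded Vorticity}\label{background}
\subsection{Notation}
We lift all maps and vector fields to $\R^2$. We write $B_r(x)$ for a disc, $B_r=B_r(0)$, and $f_B$ for the mean of $f$ over $B$. The seminorm $\norm{f}_{\BMO(B)}$ is the supremum of $\fint_{B'}\abs{f-f_{B'}}$ over discs $B'\subset B$.

Matrices carry the operator norm, and $J$ is the rotation by $\pi/2$. Put $a(X)=\frac12(X_{21}-X_{12})$. A traceless matrix splits as $X=a(X)J+S(X)$ with $S(X)$ symmetric, and
\begin{equation}\label{det}
\abs X=\abs{a(X)}+\abs{S(X)},\qquad \det X=a(X)^2-\abs{S(X)}^2 .
\end{equation}
Note that $a(Du)=\omega/2$. We call a path of traceless matrices $A\in L^2(0,1)$ \emph{admissible} if $a(A(t))$ is constant. Its \emph{fundamental matrix} solves $\dot\Gamma=A\Gamma$, $\Gamma(0)=\Id$. It has determinant one, and $\abs{\Gamma^{\pm1}(t)}\le\exp\int_0^t\abs{S(A)}$.

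For a vector field $z\in H^1$ on the torus or the plane, and a cut-off function $\chi\geq0$, integration by parts gives
\begin{equation}\label{null}
\int\det Dz=0,\qquad\Big\lvert\int\chi^2\det Dz\Big\rvert\le C\int\chi\abs{\nabla\chi}\abs z\abs{Dz}.
\end{equation}

\subsection{Yudovich Flows}
Let $\gamma$ be a Yudovich flow with $\norm{\omega_0}_{L^\infty}\le M$. We use the following standard facts, cf.\ \cite{mb}, \cite{bcd}. The maps $\gamma_t^{\pm1}$ preserve area and are H\"older continuous, uniformly in $t$. The mean of $u_t$ is constant, and $\omega_t\circ\gamma_t=\omega_0$. Finally $Du_t$ is bounded in every $L^p$, $p<\infty$, and $\norm{Du_t}_{\BMO}\le CM$.

The next lemma is a simple case of the differentiability theory for flows of Sobolev vector fields, cf.\ \cite{cdl}.

\begin{lemma}\label{differentiable}
For almost every $x$ the path $A(t)=Du(t,\gamma_t(x))$ is admissible with $a(A)=\omega_0(x)/2$. Moreover $\gamma_t$ is differentiable at $x$, uniformly in $t$, and $D\gamma_t(x)$ is the fundamental matrix of $A$.
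\end{lemma}
\begin{proof}
By Morrey's inequality $u_t$ is differentiable almost everywhere and $\abs{u_t(y')-u_t(y)}\le g_t(y)\abs{y'-y}$, where $g_t^3$ is a multiple of the maximal function of $\abs{Du_t}^3$. Thus $g_t$ is bounded in $L^4$. By Fubini's theorem the following hold for almost every $x$: the path $A$ is admissible with $a(A)=\omega_0(x)/2$, the function $g_t(\gamma_t(x))$ is integrable in $t$, and $u_t$ is differentiable at $\gamma_t(x)$ for almost every $t$.

For such $x$, Gronwall's inequality bounds $\xi(t)=\gamma_t(x')-\gamma_t(x)$ by $C_x\abs{x'-x}$. Dominated convergence then gives $\int_0^1\abs{\dot\xi-A\xi}\,dt=o(\abs{x'-x})$ as $x'\to x$, and the claim follows.
\end{proof}

\subsection{Mean Oscillation}
We record three estimates. The first is a standard consequence of the John--Nirenberg inequality, cf.\ \cite{stein}: for discs $B'\Subset B$,
\begin{equation}\label{interpolation}
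\norm f_{L^4(B')}^2\le C_{B,B'}\norm f_{L^2(B)}\big(\norm f_{L^2(B)}+\norm f_{\BMO(B)}\big).
\end{equation}
The John--Nirenberg and Morrey inequalities also give, whenever $\varrho\geq r$ and $\abs{y'-y}\le\varrho$,
\begin{equation}\label{loglip}
\abs{u_t(y')-u_t(y)}\le C\varrho\Big(\abs{(Du_t)_{B_r(y)}}+M\big(1+\log(\varrho/r)\big)\Big).
\end{equation}
Lastly, for $N\geq2$ and any constant $\abs h\le M$,
\begin{equation}\label{CZ}
\Big(\fint_{B_r(y)}\abs{Du_t-(Du_t)_{B_r(y)}}^2\Big)^{1/2}\le CN\Big(\fint_{B_{Nr}(y)}\abs{\omega_t-h}^2\Big)^{1/2}+\frac{CM}N .
\end{equation}
To see this, let $u'$ be the planar Biot--Savart field of the restriction of $\omega_t-h$ to $B_{Nr}(y)$. The contribution of $Du'$ is bounded by the first term. The remainder $D(u_t-u')$ is harmonic in $B_{Nr}(y)$ with mean oscillation at most $CM$ there, so its oscillation on $B_r(y)$ is at most $CM/N$.

\section{Rotation and Strain along a Trajectory}\label{trajectory}
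Throughout this section $A_*$ is an admissible path with fundamental matrix $\Gamma_*$. We fix the constants
\[
c_0=\tfrac12(1-\tanh2),\qquad\varepsilon_0=c_0/50 .
\]
For a traceless matrix $Z$ put
\[
a_t(Z)=a\big(\Gamma_*(t)Z\Gamma_*(t)^{-1}\big),\qquad\sigma_t(Z)=\big\lvert S\big(\Gamma_*(t)Z\Gamma_*(t)^{-1}\big)\big\rvert .
\]
By \eqref{det} we have $\det Z=a_t(Z)^2-\sigma_t(Z)^2$, and $\abs Z$ is comparable to $\abs{a_t(Z)}+\sigma_t(Z)$.

The first lemma is linear and holds for every reference path.

\begin{lemma}\label{linear}
Suppose $\int_0^1\abs{A_*}\le L$ and let $m=\tr(\Gamma_*^\top\Gamma_*)$. There are $c,C>0$, depending only on $L$, such that for every traceless $Z\in L^2(0,1)$ and every $\alpha\in\R$
\begin{equation}\label{linear inequality}
c\int_0^1\abs Z^2dt\le-\int_0^1m\det Z\,dt+C\Big\lvert\int_0^1Z\,dt\Big\rvert^2+C\int_0^1\abs{a_t(Z)-\alpha}^2dt .
\end{equation}
If $\int_0^1\abs{S(A_*)}\le\varepsilon_0$, then \eqref{linear inequality} also holds with $m=1$.
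\end{lemma}
\begin{proof}
Let $m_0=\tr(\Gamma_*^\top\Gamma_*)$ and let $\xi_1,\xi_2$ be the columns of $\Gamma_*(t)$. Since $\det\Gamma_*=1$,
\[
2a(Z)=\sum_j\xi_j\wedge\Gamma_*Z\Gamma_*^{-1}\xi_j=m_0\,a_t(Z)+\sum_j\xi_j\wedge S(\Gamma_*Z\Gamma_*^{-1})\xi_j .
\]
The last sum is the trace of $\Gamma_*\Gamma_*^\top$ against a symmetric traceless matrix of norm $\sigma_t(Z)$. The eigenvalues of $\Gamma_*\Gamma_*^\top$ differ by $\sqrt{m_0^2-4}$, so
\begin{equation}\label{gap}
\abs{2a(Z)-m_0\,a_t(Z)}\le\sqrt{m_0^2-4}\;\sigma_t(Z)\le k\,m_0\,\sigma_t(Z),\qquad k=k(L)<1 .
\end{equation}
Put $R=\abs{\int_0^1Z}+\norm{a_t(Z)-\alpha}_{L^2}$. Integrating \eqref{gap} gives $\abs\alpha\int m_0\le k\int m_0\sigma_t(Z)+CR$. Hence, in the norm of $L^2(m\,dt)$ with $m=m_0$,
\[
\norm{a_t(Z)}\le k\norm{\sigma_t(Z)}+CR .
\]
If $\int\abs{S(A_*)}\le\varepsilon_0$, then $m_0\geq2$ and $\sqrt{m_0^2-4}\le2\sinh2\varepsilon_0\le1$, so the same bound holds with $m=1$ and $k=1/2$. Since $-\int m\det Z=\norm{\sigma_t(Z)}^2-\norm{a_t(Z)}^2$, the lemma follows.
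\end{proof}

The second lemma needs a reference path of small strain, but allows perturbations of any size. Given two continuous paths of non-zero vectors which agree at $t=0$, follow the oriented angle from the first to the second continuously, starting from zero. We call its value at $t=1$ their \emph{relative winding}.

\begin{lemma}\label{winding}
Suppose $\int_0^1\abs{S(A_*)}\le\varepsilon_0$, and let $A$ be admissible with fundamental matrix $\Gamma$. Put
\[
\alpha=a(A)-a(A_*),\qquad\ell=\int_0^1\abs{S(A-A_*)}\,dt,
\]
and let $\vartheta$ be the mean, over unit vectors $\xi$, of the relative winding of $\Gamma_*(t)\xi$ and $\Gamma(t)\xi$. Then
\begin{equation}\label{winding inequality}
\abs\alpha\le\ell-c_0\min(\ell,1)+2\abs\vartheta .
\end{equation}
\end{lemma}
\begin{proof}
In complex notation write $Az=ia(A)z+\mathsf s\bar z$ and $\Gamma z=\mathsf pz+\mathsf q\bar z$, and put $\nu=\bar{\mathsf q}/\mathsf p$. We use a star for the same objects attached to $A_*$. Then $\abs{\mathsf s}=\abs{S(A)}$, $\abs{\mathsf p}^2-\abs{\mathsf q}^2=1$ and $\abs\nu=\tanh\log\abs\Gamma<1$. From $\dot{\mathsf p}=ia(A)\mathsf p+\mathsf s\bar{\mathsf q}$ we get
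\[
\tfrac d{dt}\arg\mathsf p=a(A)+\operatorname{Im}(\mathsf s\nu).
\]
For $\abs z=1$ we have $\arg(\Gamma z)=\arg z+\arg\mathsf p+\arg(1+\mathsf q\bar z^2/\mathsf p)$, and the last term has mean zero on the circle. Therefore
\begin{equation}\label{theta}
\vartheta=\alpha+\operatorname{Im}\int_0^1\big((\mathsf s-\mathsf s_*)\nu+\mathsf s_*(\nu-\nu_*)\big)\,dt .
\end{equation}
Since $\abs{\nu(t)}\le\tanh\big(1+\int_0^t\abs{\mathsf s-\mathsf s_*}\big)$, a change of variables gives
\[
\int_0^1\abs{\mathsf s-\mathsf s_*}\abs\nu\,dt\le\int_0^\ell\tanh(1+\varrho)\,d\varrho\le\ell-2c_0\min(\ell,1).
\]
Next, $\abs{\nu-\nu_*}\le\abs{\mathsf p-\mathsf p_*}+\abs{\mathsf q-\mathsf q_*}=\abs{\Gamma-\Gamma_*}$. If $\ell+\abs\alpha\le1$, Duhamel's formula bounds this by $\exp(1+2\varepsilon_0)(\ell+\abs\alpha)$. Also $\abs{\nu-\nu_*}\le2$ in every case. With $X=\abs\alpha-\ell$ we thus have
\[
\abs{\nu-\nu_*}\le25\min(1,\ell+\abs\alpha)\le25\big(2\min(\ell,1)+X_+\big).
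\]
Inserting both bounds in \eqref{theta} yields $X\le\abs\vartheta-c_0\min(\ell,1)+\frac12X_+$, which implies \eqref{winding inequality}.
\end{proof}

\section{Main Results}\label{main}
\subsection{Endpoints near the Identity}
We deduce Theorem \ref{near identity} from the following uniqueness statement.

\begin{proposition}\label{uniqueness}
For every $p>2$ there is $\varepsilon>0$ with the following property. Let $u^*$ solve \eqref{Euler} with $\sup_{0\le t\le1}\norm{u^*_t}_{W^{2,p}}\le\varepsilon$, and let $\gamma^*$ be its flow. If a Yudovich flow $\gamma$ has the same endpoint on $\T^2$ as $\gamma^*$, then $\gamma_t=\gamma^*_t+tk$ for some $k\in\Z^2$.
\end{proposition}
\begin{proof}
The lifted endpoints differ by a constant $k\in\Z^2$. Now $\gamma_t-tk$ is the flow of the solution $u(t,\cdot+tk)-k$, so we may assume $k=0$. The mean of $u$ equals that of $\gamma_1-e$, and hence $v=u-u^*$ has mean zero. Constants below depend only on $p$.

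\smallskip\noindent\emph{Step 1: a pointwise inequality.}
For $x\neq x'$ in $\R^2$, the relative winding of $\gamma^*_t(x')-\gamma^*_t(x)$ and $\gamma_t(x')-\gamma_t(x)$ is a multiple of $2\pi$. It is continuous on the connected set $\{x\neq x'\}$, and it vanishes when $x'=x+(1,0)$. So it vanishes identically.

Put $A=Du\circ\gamma$, $A_*=Du^*\circ\gamma^*$ and $X=A-A_*$. Letting $x'\to x$ and using Lemma \ref{differentiable}, we see that Lemma \ref{winding} applies with $\vartheta=0$ at almost every $x$, provided $\varepsilon$ is small. With $\alpha(x)$ and $\ell(x)$ as in that lemma, we obtain $\abs\alpha\le\ell$ and
\begin{equation}\label{deficit}
-\int_0^1\det X\,dt=\int_0^1\big(\abs{S(X)}-\ell\big)^2dt+\ell^2-\alpha^2\geq\int_0^1\big(\abs{S(X)}-\ell\big)^2dt+c_0\,\ell\min(\ell,1).
\end{equation}
Let $I=-\int_0^1\int_{\T^2}\det X\geq0$. If $I=0$, then $\alpha=0$ almost everywhere. In that case $u_0$ and $u_0^*$ have the same vorticity and mean, and $\gamma=\gamma^*$ by Yudovich's theorem. Suppose then that $I>0$.

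By \eqref{deficit} we have $\abs X\le X_1+X_2$, where
\[
X_1=\big\lvert\abs{S(X)}-\ell\big\rvert+2\ell\,1_{\{\ell\le1\}},\qquad X_2=2\ell\,1_{\{\ell>1\}}
\]
satisfy
\begin{equation}\label{split}
\norm{X_1}_{L^2((0,1)\times\T^2)}\le C\sqrt I,\qquad\norm{X_2}_{L^1(\T^2)}\le CI .
\end{equation}

\smallskip\noindent\emph{Step 2: the distance between trajectories.}
We have $Dv\circ\gamma=X-R$ with $R=Du^*\circ\gamma-Du^*\circ\gamma^*$. Let $\norm R$ be the norm in $L^2((0,1)\times\T^2)$, and let $d(x)=\sup_t\abs{\gamma_t(x)-\gamma_t^*(x)}$. The Sobolev lemma and the usual pointwise bound by the maximal function $g_t$ of $\abs{D^2u^*_t}$ give
\begin{equation}\label{R}
\abs R\le C\varepsilon,\qquad\abs R\le C\big(g_t\circ\gamma_t+g_t\circ\gamma^*_t\big)\,d,\qquad\norm{g_t}_{L^p}\le C\varepsilon .
\end{equation}
Gronwall's inequality gives $d\le C\int_0^1\abs{v_t\circ\gamma_t}\,dt$. As $v_t$ has mean zero,
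\[
\abs{v_t(y)}\le C\int_{\T^2}\frac{\abs{Dv_t(y')}}{\operatorname{dist}(y,y')}\,dy'.
\]
Define $q<\infty$ by $1/p+1/q=1/2$. This integral operator maps $L^2$ to $L^q$, and $L^1$ to the normable space $L^{2,\infty}$. We apply it to the two parts of $\abs{Dv_t}\le\big((X_1+\abs R)+X_2\big)\circ\gamma_t^{-1}$. Since $\gamma_t$ preserves area, \eqref{split} and Minkowski's inequality give
\[
d\le d_1+d_2,\qquad\norm{d_1}_{L^q}\le C(\sqrt I+\norm R),\qquad\norm{d_2}_{L^{2,\infty}}\le CI .
\]
The set $\{d_2>\sqrt I\}$ has area at most $CI$. Use the first bound of \eqref{R} on this set, and the second on its complement. By H\"older's inequality $\norm R\le C\varepsilon(\sqrt I+\norm R)$, so $\norm R\le C\varepsilon\sqrt I$ when $\varepsilon$ is small.

\smallskip\noindent\emph{Step 3: conclusion.}
By \eqref{null} and preservation of area, $\det(X-R)$ has integral zero over $\T^2$ at almost every time. Hence
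\[
I\le C\int_0^1\!\!\int_{\T^2}\big((X_1+X_2)\abs R+\abs R^2\big)\le C\varepsilon I,
\]
which is impossible for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{near identity}]
Choose $p>2$ with $H^s\subset W^{2,p}$. By \cite{em}, $\exp_e$ maps every sufficiently small ball about $0\in T_e\D^s_\mu$ diffeomorphically onto a neighbourhood of $e$. The corresponding velocities remain small in $H^s$ for $0\le t\le1$. The first assertion therefore follows from Proposition \ref{uniqueness}. It shows that $\omega_0\in H^{s-1}$ is H\"older continuous, so that $\Reg=\T^2$. The second assertion is then Theorem \ref{arbitrary}(c), which is proved independently below.
\end{proof}

\subsection{Arbitrary Endpoints}
For an admissible path $A_*$ define the \emph{excess}
\[
E(x_0,r,A_*)=\Big(\int_0^1\fint_{B_r(\gamma_t(x_0))}\abs{Du(t,y)-A_*(t)}^2\,dy\,dt\Big)^{1/2}.
\]
The key step is that a small excess improves on a smaller disc.

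\begin{proposition}\label{decay}
Given $L,M>0$ there are $\varepsilon,\tau\in(0,1)$ and $C>0$ with the following property. Let $\gamma$ be a Yudovich flow with $\norm{\omega_0}_{L^\infty}\le M$ and $\eta\in C^1$. Let $A_*$ be admissible with $\int_0^1\abs{A_*}\le L$. Suppose that
\[
E:=E(x_0,r,A_*)\le\varepsilon,\qquad\kappa:=\osc_{B_r(x_0)}D\eta\le\varepsilon,
\]
and that one of the following holds:
\[
\mathrm{(i)}\ \ \norm{\omega_0}_{\BMO(B_r(x_0))}\le\varepsilon,\qquad\qquad\mathrm{(ii)}\ \ \int_0^1\abs{S(A_*)}\,dt\le\varepsilon_0 .
\]
Then there is an admissible path $A_*'$ such that
\begin{equation}\label{decay inequality}
E(x_0,\tau r,A_*')\le\tfrac12E+C\kappa,\qquad\norm{A_*'-A_*}_{L^2}\le C(E+\kappa).
\end{equation}
Moreover
\begin{equation}\label{vorticity decay}
\fint_{B_{\tau r}(x_0)}\abs{\omega_0-2a(A_*)}^2\le CE^2 .
\end{equation}
\end{proposition}

\begin{proof}
We first pass to coordinates in which the flow is close to the identity. We then show that a mollification of the velocity obeys linear estimates, and finally transfer those estimates to the velocity itself.

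The constants $c,C$ depend only on $L$ and $M$. A number $\theta\in(0,1/10)$ will be fixed at the end, and $C_\theta$, $O_\theta$ may depend on it as well. Throughout, $\varepsilon$ is small in terms of $\theta$, $L$ and $M$. We write $\norm\cdot_B$ for the norm of $L^2((0,1)\times B)$. Let $m$ be the weight of Lemma \ref{linear} in case (i), and let $m=1$ in case (ii).

\smallskip\noindent\emph{Step 1: normalisation.}
Put $K=\exp L$, $\rho=r/4K$ and $b(t)=\gamma_t(x_0)$. The area-preserving maps
\[
\phi_t(x)=\rho^{-1}\Gamma_*(t)^{-1}\big(\gamma_t(x_0+\rho x)-b(t)\big)
\]
are the flow of the divergence-free field
\[
w(t,y)=\rho^{-1}\Gamma_*^{-1}\big(u(t,b+\rho\Gamma_*y)-u(t,b)\big)-\Gamma_*^{-1}A_*\Gamma_*y .
\]
We have $w(t,0)=0$ and $Dw=\Gamma_*^{-1}(Du-A_*)\Gamma_*$. Hence $\norm{Dw}_{B_4}\le CE$ and $\norm{Dw_t}_{\BMO}\le C$. Morrey's inequality and \eqref{interpolation} give
\[
\int_0^1\norm{w_t}_{L^\infty(B_3)}\,dt\le\delta:=C\sqrt E .
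\]
Consequently
\begin{equation}\label{close}
\abs{\phi_t^{\pm1}(x)-x}\le\delta\qquad\text{for }x\in B_2,\ 0\le t\le1 .
\end{equation}
Let $Z(t,x)=Dw(t,\phi_t(x))$. Conservation of vorticity reads
\begin{equation}\label{conservation}
a_t(Z(t,x))=\alpha(x):=\tfrac12\omega_0(x_0+\rho x)-a(A_*).
\end{equation}
Thus $\norm\alpha_{L^2(B_2)}\le CE$. This will give \eqref{vorticity decay}, as we shall have $\tau r\le\rho$. Finally, with $P_0=D\phi_1(0)-\Id$,
\begin{equation}\label{endpoint}
\abs{D\phi_1-\Id-P_0}\le C\kappa\quad\text{on }B_2,\qquad\abs{P_0}\le C(\delta+\kappa).
\end{equation}
The first bound is immediate, and the second follows from the first and \eqref{close}.

\smallskip\noindent\emph{Step 2: the mollified velocity.}
Let a superscript $\lambda$ denote convolution in space with a standard mollifier $j$ supported in $B_\lambda$, where $\lambda=\theta^3$. Put $\mathcal E=\delta E+\kappa$. For $y\in B_1$, \eqref{conservation} and preservation of area give
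\begin{align*}
a_t(Dw_t^\lambda)(y)-\alpha^\lambda(y)&=\int\big(j(y-\phi_t(x))-j(y-x)\big)\,\alpha(x)\,dx,\\
(w_t\circ\phi_t)^\lambda(y)-w_t^\lambda(y)&=\int\big(j(y-\phi_t^{-1}(x))-j(y-x)\big)\big(w_t(x)-(w_t)_{B_2}\big)\,dx .
\end{align*}
By \eqref{close} both kernels vanish for $x\notin B_2$, and they are $O_\theta(\delta)$ together with their $y$-derivatives of order at most four. We also have $\int_0^1w_t\circ\phi_t\,dt=\phi_1-e$. Poincar\'e's inequality and \eqref{endpoint} therefore yield
\begin{equation}\label{approximate}
\operatorname*{ess\,sup}_t\norm{a_t(Dw_t^\lambda)-\alpha^\lambda}_{C^3(B_1)}+\Big\lVert\int_0^1Dw_t^\lambda\,dt-P_0\Big\rVert_{C^3(B_1)}\le C_\theta\mathcal E .
\end{equation}

Let $z$ be a spatial derivative of $w^\lambda$ of order one, two or three. Apply Lemma \ref{linear} to $Dz(\cdot,y)$ at each $y\in B_1$, taking for the constant the corresponding derivative of $\alpha^\lambda$ at $y$. By \eqref{approximate} the last two terms of \eqref{linear inequality} are $O_\theta(\mathcal E^2)$. Multiply by $\chi^2$, for a cut-off $\chi$ in $B_1$, integrate in $y$ and use \eqref{null}. The result is
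\[
\norm{\chi Dz}_{B_1}\le C\norm{\,\abs{\nabla\chi}z}_{B_1}+C_\theta\mathcal E .
\]
We start from $\norm{Dw^\lambda}_{B_1}\le CE$ and use three nested cut-offs. Since $H^3\subset C^1$, we obtain
\begin{equation}\label{interior}
\norm{Dw^\lambda}_{L^2(0,1;C^1(B_{1/2}))}\le CE+C_\theta\mathcal E .
\end{equation}

Now define
\[
\bar Z(t)=Dw_t^\lambda(0)+\big(\alpha^\lambda(0)-a_t(Dw_t^\lambda(0))\big)\Gamma_*^{-1}J\Gamma_*,\qquad v(t,y)=w(t,y)-w^\lambda(t,0)-\bar Z(t)y .
\]
Then $\bar Z$ is traceless and $a_t(\bar Z)=\alpha^\lambda(0)$ is constant. We combine \eqref{approximate} and \eqref{interior} with Taylor's formula and the bound $\norm{w-w^\lambda}_{B_1}\le C\lambda E$ to get
\begin{equation}\label{Zbar}
\norm{\bar Z}_{L^2}\le CE+C_\theta\mathcal E,\qquad\Big\lvert\int_0^1\bar Z\,dt-P_0\Big\rvert\le C_\theta\mathcal E,\qquad\norm v_{B_{2\theta}}\le C\theta^3E+C_\theta\mathcal E .
\end{equation}

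\smallskip\noindent\emph{Step 3: a pointwise inequality.}
Let $Y(t,x)=Z(t,x)-\bar Z(t)=Dv(t,\phi_t(x))$ and $n(x)=\int_0^1\abs{Z(t,x)}\,dt$. We claim that for almost every $x\in B_1$
\begin{equation}\label{pointwise}
c\int_0^1\abs Y^2dt\le-\int_0^1m\det Y\,dt+C\theta^4n^2+C_\theta\mathcal E^2+C_\theta\alpha^4,
\end{equation}
and that in case (ii) the last term can be omitted. In this step unmarked norms are those of $L^2(0,1)$.

Suppose first that $n(x)\le\theta^2$. By Lemma \ref{differentiable}, $D\phi_t(x)$ solves the linear equation with coefficient $Z$. Hence $\abs{D\phi_1(x)-\Id-\int_0^1Z}\le n^2\le\theta^2n$. With \eqref{endpoint} and \eqref{Zbar} this gives $\abs{\int_0^1Y}\le\theta^2n+C_\theta\mathcal E$. Since $a_t(Y)$ is constant in $t$, Lemma \ref{linear} proves \eqref{pointwise}.

Suppose now that $n(x)>\theta^2$. By \eqref{Zbar}, $\norm{\bar Z}$ is as small a fraction of $\theta^2$ as we please when $\varepsilon$ is small. In particular $\norm Y\geq\theta^2/2$. In case (i) we simply write
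\[
-\int_0^1m\det Y\,dt=\int_0^1m\big(\sigma_t(Y)^2-a_t(Y)^2\big)dt\geq c\norm Y^2-C\norm{\bar Z}^2-C\alpha^2 .
\]
Here $C\norm{\bar Z}^2\le\frac c4\norm Y^2$ and $C\alpha^2\le\frac c{16}\theta^4+C_\theta\alpha^4\le\frac c4\norm Y^2+C_\theta\alpha^4$. So \eqref{pointwise} follows.

In case (ii) we use Lemma \ref{winding}. For distinct $x,x'\in B_1$ consider the relative winding of $\Gamma_*(t)(x'-x)$ and $\Gamma_*(t)(\phi_t(x')-\phi_t(x))$. By \eqref{endpoint} it lies within $C(\delta+\kappa)$ of $2\pi\Z$, and by \eqref{close} it is $O(\delta)$ when $\abs{x'-x}=1$. It is continuous on a connected set of pairs, so it is $O(\delta+\kappa)$ for all of them. Letting $x'\to x$, we may apply Lemma \ref{winding} to $A=A_*+\Gamma_*Z\Gamma_*^{-1}$ with $\abs\vartheta\le C(\delta+\kappa)$. Thus
\[
\abs\alpha\le\ell-c_0\min(\ell,1)+C(\delta+\kappa),\qquad\ell=\int_0^1\sigma_t(Z)\,dt .
\]
As $\theta^2<n\le C(\abs\alpha+\ell)$, this forces $\ell\geq c\theta^2$, and therefore $\abs\alpha\le\ell-\frac{c_0}2\min(\ell,1)$. We also know that $\abs\alpha\le M+L$. Considering separately $\ell\geq2(M+L)$ and $\ell<2(M+L)$, we conclude that $\abs\alpha\le(1-c)\ell$. Hence
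\[
-\int_0^1\det Z\,dt=\norm{\sigma_t(Z)}^2-\alpha^2\geq c\norm Z^2 .
\]
Because $\norm{\bar Z}$ is an arbitrarily small fraction of $\theta^2<\norm Z$, the same holds for $Y$ with a smaller $c$. This proves the claim.

\smallskip\noindent\emph{Step 4: integration.}
Let $\chi$ be a cut-off in $B_{2\theta}$ with $\chi=1$ on $B_\theta$ and $\abs{\nabla\chi}\le2/\theta$. Multiply \eqref{pointwise} by $\chi(x)^2$ and integrate. We have $\int_{B_1}n^2\le CE^2$. In case (i), \eqref{interpolation} gives $\int_{B_1}\alpha^4\le C\varepsilon^2E^2$.

In the two terms containing $Y$, change variables to $y=\phi_t(x)$ and replace $\chi(\phi_t^{-1}(y))^2$ by $\chi(y)^2$. By \eqref{close} the error is at most $C_\theta\delta\norm{Dv}_{B_1}^2\le C_\theta\delta(E+\kappa)^2$. Then \eqref{null} and Young's inequality give
\[
\norm{\chi Dv}_{B_1}^2\le C\theta^{-2}\norm v_{B_{2\theta}}^2+C\theta^4E^2+C_\theta\big((\delta+\varepsilon^2)E^2+\kappa^2\big).
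\]
By \eqref{Zbar} and $\delta\le C\sqrt\varepsilon$,
\[
\theta^{-1}\norm{Dv}_{B_\theta}\le\big(C\theta+C_\theta\varepsilon^{1/4}\big)E+C_\theta\kappa .
\]
Put $A_*'=A_*+\Gamma_*\bar Z\Gamma_*^{-1}$, which is admissible, and $\tau=\theta/4K^2$. Then $Du-A_*'=\Gamma_*Dv\,\Gamma_*^{-1}$ and $B_{\tau r}(b)\subset b+\rho\Gamma_*B_\theta$. So $E(x_0,\tau r,A_*')\le C\theta^{-1}\norm{Dv}_{B_\theta}$. Choosing first $\theta$ and then $\varepsilon$ small gives the first bound in \eqref{decay inequality}. The second follows from \eqref{Zbar}.
\end{proof}

\begin{lemma}\label{criterion}
Let $\eta\in C^{1,\beta}$. Suppose there are radii $r_i\to0$ and admissible paths $A_i$, bounded in $L^1(0,1)$, such that $E(x_0,r_i,A_i)\to0$. Suppose also that either $\omega_0$ has vanishing oscillation at $x_0$, or $\int_0^1\abs{S(A_i)}\le\varepsilon_0/2$ for all $i$. Then $x_0\in\Reg$.
\end{lemma}
\begin{proof}
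Take $L=1+\sup_i\norm{A_i}_{L^1}$ in Proposition \ref{decay} and fix a large $i$. For all $x$ in a neighbourhood of $x_0$ we have $B_{r_i/2}(\gamma_t(x))\subset B_{r_i}(\gamma_t(x_0))$ for every $t$. Hence $E(x,r_i/2,A_i)\le2E(x_0,r_i,A_i)$.

Apply the proposition repeatedly at $x$, with the radii $\tau^kr_i/2$. At stage $k$ we have $\kappa\le C(\tau^kr_i)^\beta$. Fix $\beta'>0$ with $\max(1/2,\tau^\beta)<\tau^{\beta'}$. By \eqref{decay inequality} the excesses satisfy
\[
E_k\le C\tau^{k\beta'}\big(E(x_0,r_i,A_i)+r_i^\beta\big),
\]
and the reference paths stay within $C(E(x_0,r_i,A_i)+r_i^\beta)$ of $A_i$ in $L^2$. For large $i$ the hypotheses are therefore preserved at every stage.

Now \eqref{vorticity decay} shows that the mean oscillation of $\omega_0$ on $B_r(x)$ is $O(r^{\beta'})$, uniformly for $x$ near $x_0$. By Campanato's criterion $\omega_0$ is H\"older continuous near $x_0$.
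\end{proof}

\begin{proof}[Proof of Theorem \ref{arbitrary}{\upshape(a)} and {\upshape(b)}]
Let $x_0\in\Reg$. Then $\omega_t=\omega_0\circ\gamma_t^{-1}$ is uniformly H\"older continuous on a disc of fixed radius about $\gamma_t(x_0)$. By the Schauder estimates there are $\varrho,\beta'>0$ with
\begin{equation}\label{tube}
\sup_{0\le t\le1}\norm{u_t}_{C^{1,\beta'}(B_\varrho(\gamma_t(x_0)))}<\infty .
\end{equation}
So both conditions in (a) are necessary.

Conversely, assume these conditions at $x_0$. Put $b(t)=\gamma_t(x_0)$ and $\tilde A_i(t)=(Du_t)_{B_{r_i}(b(t))}$, where $r_i\to0$ is chosen so that $\tilde A_i$ is bounded in $L^1(0,1)$. For any $x$, consider
\[
f(t)=1+\log\max\big(1,\abs{\gamma_t(x)-b(t)}/r_i\big).
\]
By \eqref{loglip} we have $\abs{\dot f}\le C\abs{\tilde A_i}+CMf$. Gronwall's inequality, applied backwards in time, shows that for each $N\geq2$ there is $N'$, independent of $i$ and $t$, with
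\[
\gamma_t^{-1}\big(B_{Nr_i}(b(t))\big)\subset B_{N'r_i}(x_0).
\]
Let $h_i$ be the mean of $\omega_0$ on the latter disc. Since $\omega_0$ is bounded and has vanishing oscillation at $x_0$,
\[
\sup_t\fint_{B_{Nr_i}(b(t))}\abs{\omega_t-h_i}^2\le C_N\fint_{B_{N'r_i}(x_0)}\abs{\omega_0-h_i}^2\longrightarrow0 .
\]
As $N$ is arbitrary, \eqref{CZ} shows that $\fint_{B_{r_i}(b(t))}\abs{Du_t-\tilde A_i(t)}^2\to0$ uniformly in $t$. Taking the constants $h_i$ for $N=2$, we also have $a(\tilde A_i)-h_i/2\to0$ uniformly in $t$. Lemma \ref{criterion} now applies to $A_i=S(\tilde A_i)+\frac12h_iJ$, and (a) is proved.

For (b), let $A_x(t)=Du(t,\gamma_t(x))$, which is admissible for almost every $x$. By preservation of area,
\[
\int_{\T^2}E(x,r,A_x)^2dx=\fint_{B_r}\int_0^1\norm{Du_t(\cdot+h)-Du_t}_{L^2}^2\,dt\,dh\longrightarrow0\qquad\text{as }r\to0 .
\]
By Fatou's lemma $\liminf_{r\to0}E(x,r,A_x)=0$ for almost every $x$. Lemma \ref{criterion} applies with $A_i=A_x$.
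\end{proof}

\subsection{Higher Regularity}\label{higher}
Fix $x_0\in\Reg$. We regard the flow as a single function of $x$ with values in the Hilbert space of trajectories $\mathcal X=H^1(0,1;\R^2)$. Its derivative takes values in $\mathcal M=H^1(0,1;\R^{2\times2})$. By \eqref{tube} this function is of class $C^{1,\beta'}$ near $x_0$, and we may assume $\beta'<1$.

Let $\Pi$ subtract the mean in $t$, and let $\adj$ denote the adjugate matrix. The map
\[
F(P)=\big(\det P,\ \Pi\,a(\dot P\adj P),\ P(0),\ P(1)\big)
\]
is a continuous quadratic polynomial from $\mathcal M$ to $\mathcal Y=H^1(0,1)\times L^2(0,1)\times\R^{2\times2}\times\R^{2\times2}$. Conservation of area and vorticity, together with the two boundary conditions, say that near $x_0$
\begin{equation}\label{system}
F(D\gamma)=f:=(1,\,0,\,\Id,\,D\eta).
\end{equation}
This system is elliptic in the following sense.

\begin{lemma}\label{korn}
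There are a disc $B$ centred at $x_0$ and $C>0$ such that every $z\in H^1(\R^2;\mathcal X)$ supported in $B$ satisfies
\[
\norm{Dz}_{L^2(\R^2;\mathcal M)}\le C\norm{F'(D\gamma)Dz}_{L^2(B;\mathcal Y)} .
\]
\end{lemma}
\begin{proof}
By continuity of $D\gamma$ it suffices to prove this with $D\gamma$ frozen at $\Gamma_*(t)=D\gamma_t(x_0)$. This is the fundamental matrix of the admissible path $A_*(t)=Du(t,\gamma_t(x_0))$. Put $X=D(\Gamma_*^{-1}z)$. A direct computation gives
\[
F'(\Gamma_*)Dz=\Big(\tr X,\ \Pi\big(a(A_*)\tr X+a(\Gamma_*\dot X\Gamma_*^{-1})\big),\ X(0),\ \Gamma_*(1)X(1)\Big).
\]
At each point of the plane apply Lemma \ref{linear} to $Z=\dot X-\frac12(\tr\dot X)\Id$, with $\alpha=\int_0^1a_t(Z)\,dt$. The last two terms of \eqref{linear inequality} are bounded by $C\norm{F'(\Gamma_*)Dz}_{\mathcal Y}^2$. Moreover $\det Z=\det\dot X-\frac14(\tr\dot X)^2$, and $\det\dot X$ integrates to zero in space by \eqref{null}. Integrating over the plane therefore bounds $Z$, and hence $\dot X$. Since $X(0)$ is also controlled, the lemma follows.
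\end{proof}

\begin{proof}[Proof of Theorem \ref{arbitrary}{\upshape(c)} in the Sobolev and smooth cases]
Suppose that $\eta\in H^s$ near $x_0$, and that $D\gamma\in H^\sigma$ near $x_0$ for some $0\le\sigma<s-1$. The latter holds for $\sigma=0$. We show that $D\gamma\in H^{\sigma'}$ on a smaller neighbourhood, where $\sigma'=\min(\sigma+\beta',s-1)$.

Multiplying $\gamma$ by a cut-off, we obtain a compactly supported $\tilde\gamma$, equal to $\gamma$ near $x_0$, with $P=D\tilde\gamma\in C^{\beta'}\cap H^\sigma$. Let $\Delta_j$ be the Littlewood--Paley projections and $S_j$ their partial sums. We use the standard estimates of \cite[Chapter 2]{bcd}. Their proofs need only convolution inequalities and Plancherel's theorem, so they hold for Hilbert-valued functions and bounded bilinear products.

Apply Bony's decomposition to the quadratic part of $F$. The remainder lies in $H^{\sigma+\beta'}$, because $\sigma+\beta'>0$. In the two paraproducts, commuting $\Delta_j$ with the low frequency factor and replacing that factor by $P$ each gain $2^{-j\beta'}$, since $P\in C^{\beta'}$. Thus
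\[
\Delta_jF(P)=F'(P)\Delta_jP+R_j,\qquad\big(2^{j(\sigma+\beta')}\norm{R_j}_{L^2}\big)_j\in\ell^2 .
\]
Let $\chi$ be a cut-off, equal to one near $x_0$. We take its support inside the disc of Lemma \ref{korn}, and inside an open set on which $\tilde\gamma=\gamma$ and $\eta\in H^s$. Then
\[
F'(P)D(\chi\Delta_j\tilde\gamma)=\chi\Delta_jF(P)-\chi R_j+F'(P)(\Delta_j\tilde\gamma\otimes\nabla\chi).
\]
By \eqref{system}, $F(P)$ is of class $H^{s-1}$ near the support of $\chi$. Also $\tilde\gamma\in H^{\sigma+1}$. So the $L^2$ norms of the right-hand side, multiplied by $2^{j\sigma'}$, are square summable. By Lemma \ref{korn} the same is true of $\chi\Delta_jP$. The commutator $[\Delta_j,\chi]$ gains one derivative, and hence $\chi P\in H^{\sigma'}$.

After finitely many steps $\gamma$ is of class $H^s$ near $x_0$, with values in $\mathcal X$. In particular so is each $\gamma_t$. Furthermore
\begin{equation}\label{recover}
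\omega_0=2\int_0^1a\big(D\dot\gamma_t\adj D\gamma_t\big)\,dt
\end{equation}
is a continuous quadratic function of $D\gamma$, so it is of class $H^{s-1}$ near $x_0$. Since $\Delta u_0=\nabla^\perp\omega_0$, we have $u_0\in H^s$ near $x_0$.

If $\eta$ is smooth on an open subset of $\Reg$, we apply this at each of its points and for every $s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{consequences}]
The endpoint is of class $C^{1,\beta}$ for some $\beta>0$, so Theorem \ref{arbitrary} applies. Its part (c) gives the first assertion.

Let $M=\norm{\omega_0}_{L^\infty}$, which we may assume positive. The matrix $Du_t$ has mean zero. The John--Nirenberg inequality, Jensen's inequality in $t$ and preservation of area therefore give
\[
\int_{\T^2}\exp\Big(\frac cM\int_0^1\abs{Du(t,\gamma_t(x))}\,dt\Big)dx\le C .
\]
With Theorem \ref{arbitrary}(b) and Chebyshev's inequality this proves (1).

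Fatou's lemma gives $\int_{\T^2}\Lambda\le\int_0^1\norm{Du_t}_{L^1}dt$, so $\Lambda$ is finite almost everywhere. It is finite everywhere if $Du\in L^1(0,1;L^\infty)$. Hence (2) and (3) follow from Theorem \ref{arbitrary}(a). Functions in $H^1(\T^2)$ have vanishing oscillation at every point, by Poincar\'e's inequality.
\end{proof}

\section{The Analytic Setting}\label{analytic}
It remains to prove the analytic case of Theorem \ref{arbitrary}(c). We use the device, going back to Angenent \cite{ang} among others, of introducing translations as parameters and applying the implicit function theorem.

\begin{proof}[Proof of Theorem \ref{arbitrary}{\upshape(c)} in the analytic case]
Let $\eta$ be analytic near $x_0\in\Reg$. By Section \ref{higher}, $\gamma$ is a smooth $\mathcal X$-valued function near $x_0$. Choose a disc $B$ about $x_0$, compactly contained in the disc of Lemma \ref{korn}, such that $\gamma$ is smooth and $f$ is analytic near $\overline B$.

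Fix $\chi\in C_c^\infty(B)$ with $\chi(x_0)=1$. For small $h\in\R^2$ the map $T_h(x)=x+\chi(x)h$ is a diffeomorphism of $B$. Let $\mathcal Z$ be the closed subspace of $H^3(\R^2;\mathcal X)$ consisting of functions supported in $\overline B$, and define
\[
G(h,z)=F\big(D(\gamma+z)\,(DT_h)^{-1}\big)-f\circ T_h\in H^2(B;\mathcal Y).
\]
This map is real-analytic near $(0,0)\in\R^2\times\mathcal Z$. Indeed $F$ is a polynomial, $H^2(B)$ is an algebra, and $f$ extends holomorphically to a complex neighbourhood of $\overline B$.

We have $G(0,0)=0$ and $\partial_zG(0,0)z=F'(D\gamma)Dz$. Apply Lemma \ref{korn} in turn to $z$ and to its derivatives of first and second order. At each step the commutator terms are bounded by the preceding steps. With Poincar\'e's inequality we obtain
\[
\norm z_{H^3}\le C\norm{\partial_zG(0,0)z}_{H^2}.
\]
Since the target is a Hilbert space, $\partial_zG(0,0)$ has a bounded left inverse $\mathcal L$. By the analytic implicit function theorem, the equation $\mathcal LG(h,z)=0$ has a unique small solution $z(h)$, and this solution is analytic in $h$.

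On the other hand $h\mapsto\gamma\circ T_h-\gamma$ is continuous with values in $\mathcal Z$, vanishes at $h=0$, and solves $G=0$ by \eqref{system}. It therefore equals $z(h)$ for small $h$. Evaluating at $x_0$ shows that $h\mapsto\gamma(x_0+h)\in\mathcal X$ is analytic. Hence every $\gamma_t$ is analytic near $x_0$. So is $\omega_0$ by \eqref{recover}, and so is $u_0$, because $\Delta u_0=\nabla^\perp\omega_0$.
\end{proof}

\begin{remark}
A swirl-free flow on $\T^3$ which is axisymmetric with respect to a coordinate field $\partial_i$ is a flow on $\T^2$ extended trivially. Theorems \ref{near identity} and \ref{arbitrary} therefore apply as well in the three-dimensional setting of \cite[Theorem 1.2]{h}.
\end{remark}

\end{document}
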